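# The F-pure threshold of a binomial from one hole of the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Hernández's formula for the F-pure threshold of a binomial. The threshold is the supremum of a linear function on the part of the Sierpiński gasket lying in a convex set. By convexity, only the boundary of one hole of the gasket matters, and the formula is read off from its three sides. The proof removes two hypotheses of the original theorem. It also shows that the arXiv statement needs a correction in one boundary case.

## 1. Introduction

Let $K$ be a field of characteristic $p>0$, and let
$$f=u_1x^a+u_2x^b\in K[x_1,\dots,x_m],$$
where $u_1,u_2\ne0$ and $a,b\in\mathbb N^m$ are distinct and nonzero. For $q=p^e$, put $\mathfrak m^{[q]}=(x_1^q,\dots,x_m^q)$ and $\nu(q)=\max\{n:f^n\notin\mathfrak m^{[q]}\}$. The *F-pure threshold* of $f$ at the origin is
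$$\operatorname{fpt}(f)=\lim_{e\to\infty}\nu(p^e)/p^e .$$

**Previous work.** Hernández [H1, Theorem 4.1] computed $\operatorname{fpt}(f)$ in every characteristic, in terms of a polytope used earlier by Shibuta and Takagi [ST]. His is the only proof of the general formula that I know. It uses:

- the main theorem of the companion paper [H2];
- the identity $\nu(q)=\lceil q\operatorname{fpt}(f)\rceil-1$ of [MTW, Proposition 1.9], and flatness of Frobenius;
- a decomposition of the polytope, with two lemmas on the slopes of its edges;
- separate arguments by contradiction for the two cases in which a carry occurs.

The special case of two monomials in disjoint variables is also treated by the Thom–Sebastiani formula of [GJN].

**What is new.** The proof below needs none of these four ingredients. One line segment gives the upper and lower bounds together, in both carrying cases. The only outside fact used is the classical criterion of Kummer and Lucas:

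> The coefficient $\binom{k_1+k_2}{k_1}$ is nonzero mod $p$ if and only if the base $p$ digits of $k_1$ and $k_2$ have sum at most $p-1$ in every place.

The formula is also proved without assuming that the maximal point of the polytope is unique or has coordinate sum at most $1$. It therefore applies directly to every $f$ as above.

**Credit.** The formula is Hernández's. Step 1 below is a limiting form of the binomial expansion he uses, and (2.2) condenses his digit computations. Both are proved here in full. The link between Pascal's triangle mod $p$ and the Sierpiński gasket is classical. Hernández and Teixeira [HT, Theorem 6.7] use the description of the gasket by digits to study F-thresholds of products of powers of three linear forms.

### Notation

For $s\in\mathbb R^2$ write $|s|=s_1+s_2$. The *splitting polytope* and its *lower interior* are
$$P=\{s\in\mathbb R^2_{\ge0}: a_ks_1+b_ks_2\le1\text{ for all }k\},$$
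$$P^\circ=\{s\in\mathbb R^2_{\ge0}: a_ks_1+b_ks_2<1\text{ for all }k\}.$$
Both lie in $[0,1]^2$. A *maximal point* is a point $\eta\in P$ at which $|\cdot|$ is largest.

An *expansion* of $\alpha\in[0,p]$ is a representation $\alpha=\sum_{e\ge0}\alpha_ep^{-e}$ with digits $\alpha_e\in\{0,\dots,p-1\}$. For $\alpha>0$, let $\alpha^{(e)}$ be the digits of the non-terminating expansion, and put $0^{(e)}=0$. The *truncation* of $\alpha$ is $\langle\alpha\rangle_e=\sum_{j\le e}\alpha^{(j)}p^{-j}$. For $\alpha>0$, this is the largest multiple of $p^{-e}$ strictly below $\alpha$. Vectors are truncated coordinatewise.

Fix a maximal point $\eta$, and put
$$c_e=\eta_1^{(e)}+\eta_2^{(e)},\qquad L=\sup\{N: c_e\le p-1\text{ for }0\le e\le N\}.$$
Note that $c_0=0$. If $L<\infty$, put
$$d=\max\{e\le L:c_e\le p-2\},\qquad h=p^{-d},\qquad\theta=\langle\eta\rangle_d,\qquad\sigma=|\theta|+h,$$
and consider the two rays
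$$r_1(\delta)=\theta+(h,\delta),\qquad r_2(\delta)=\theta+(\delta,h)\qquad(\delta\ge0).$$
They start at the points $v_i=r_i(0)$, and $|r_i(\delta)|=\sigma+\delta$. When $v_i\in P$, let
$$\varepsilon_i=\max\{\delta\ge0:r_i(\delta)\in P\}.$$

### Statement

**Theorem.** *Let $\eta$ be any maximal point of $P$.*

**(1)** *If $L=\infty$, then $\operatorname{fpt}(f)=|\eta|$.*

*Suppose $L<\infty$. Then $\sigma=\langle|\eta|\rangle_L$, and if $|\eta|\le1$ then $1\le d\le L$.*

**(2)** *If neither $v_1$ nor $v_2$ is in $P^\circ$, then $\operatorname{fpt}(f)=\sigma$.*

**(3)** *Otherwise, put $\varepsilon=\max\{\varepsilon_i:v_i\in P^\circ\}$ and $\varepsilon'=\max\{\varepsilon_i:v_i\in P\}$.*

- **(a)** *We have $0<\varepsilon\le\varepsilon'\le|\eta|-\sigma$. Suppose $\eta$ is the only maximal point. Then $\varepsilon'=|\eta|-\sigma$ if and only if $\eta_1$ or $\eta_2$ is in $h\mathbb N$. Likewise, $\varepsilon=|\eta|-\sigma$ if and only if $\eta_i\in h\mathbb N$ for some $i$ with $v_i\in P^\circ$.*
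- **(b)** *We have $\operatorname{fpt}(f)=\sigma+\varepsilon$.*
- **(c)** *We have $\varepsilon=\varepsilon'$ unless some pair $(a_k,b_k)$ equals $(p^d,0)$ or $(0,p^d)$.*

When $\eta$ is unique and $|\eta|\le1$, this gives every assertion of [H1, Theorem 4.1], with one difference: the arXiv version states (3b) with $\varepsilon'$ in place of $\varepsilon$. By (c), the two formulas agree outside a boundary case. In that case the formula with $\varepsilon'$ can be false, as Section 3 shows.

## 2. Proof

Three facts are immediate from the defining inequalities.

- **(P1)** $P$ and $P^\circ$ are convex. If either contains $s$, it contains every $t$ with $0\le t\le s$ coordinatewise.
- **(P2)** If $s\in P^\circ$ and $t\in P$, the half-open segment $[s,t)$ lies in $P^\circ$. In particular, $\lambda\eta\in P^\circ$ for $0\le\lambda<1$.
- **(P3)** A point of $P^\circ$ stays in $P^\circ$ when a coordinate is increased slightly. In particular, $|s|<|\eta|$ for $s\in P^\circ$.

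Call a pair of expansions *carry-free* if its two digits have sum at most $p-1$ in every place. The *Sierpiński gasket* $G$ is the set of points $(s_1,s_2)$ that admit a carry-free pair of expansions, terminating or not.

### Step 1. The threshold is a supremum over the gasket

We claim that
$$\operatorname{fpt}(f)=\sup\{|s|:s\in G\cap P^\circ\}.\tag{2.1}$$

Since $a\ne b$, the monomials $x^{k_1a+k_2b}$ with $k_1+k_2=n$ in the binomial expansion of $f^n$ are distinct. Such a monomial lies outside $\mathfrak m^{[q]}$ exactly when $(k_1,k_2)/q\in P^\circ$. Its coefficient is nonzero exactly when $k_1$ and $k_2$ add without carrying.

Hence $\nu(p^e)/p^e$ is the largest value of $|s|$ among the points $s\in P^\circ$ having a carry-free pair of expansions that vanish beyond place $e$. These points lie in $G\cap P^\circ$. Conversely, by (P1), cutting off the carry-free expansions of any $s\in G\cap P^\circ$ after place $e$ gives such a point, and these points tend to $s$. This proves (2.1).

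Suppose $L=\infty$. Then $\langle\eta\rangle_e\in G$ for all $e$. Truncation strictly lowers each nonzero coordinate, so $\langle\eta\rangle_e\le\lambda\eta$ for some $\lambda<1$, and thus $\langle\eta\rangle_e\in P^\circ$. Since $\langle\eta\rangle_e\to\eta$, the supremum in (2.1) is $|\eta|$. This proves **(1)**.

### Step 2. A carry determines a hole

From now on $L<\infty$. Then $c_{L+1}\ge p$, so both $\eta_i$ are positive, and $\theta_i<\eta_i\le\theta_i+h$.

Since $c_e=p-1$ for $d<e\le L$, we have $|\langle\eta\rangle_L|=\sigma-p^{-L}$. The digits beyond place $L$ contribute at most $2p^{-L}$ to $|\eta|$. They contribute more than $p^{-L}$, because $c_{L+1}\ge p$ and the expansions do not terminate. Therefore
$$\sigma<|\eta|\le\sigma+p^{-L}.\tag{2.2}$$
As $\sigma$ is a multiple of $p^{-L}$, this says that $\sigma=\langle|\eta|\rangle_L$. If $d=0$, then $\sigma=1$, so $|\eta|>1$. This proves the two assertions preceding (2).

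Let $H$ be the open triangle
$$H=\{s:\ s_1<\theta_1+h,\ \ s_2<\theta_2+h,\ \ |s|>\sigma\}.$$
Its vertices are $v_1$, $v_2$ and $\theta+(h,h)$. Its hypotenuse consists of the points $\theta+(\delta,h-\delta)$, and its legs of the points $r_1(\delta)$ and $r_2(\delta)$, for $0\le\delta\le h$. The inequalities above show that
$$\lambda\eta\in H\quad\text{for all }\lambda<1\text{ close enough to }1.\tag{2.3}$$

**Claim.** *$H$ is disjoint from $G$, and $\partial H\subset G$.*

If $s\in H$, then $\theta_i<s_i<\theta_i+h$, so every expansion of $s_i$, cut off after place $d$, gives $\theta_i$. A carry-free pair of expansions would then give $|s|\le|\theta|+\sum_{e>d}(p-1)p^{-e}=\sigma$. So $s\notin G$.

For the boundary, note that the terminating expansions of $\theta_1,\theta_2$ are carry-free, since $d\le L$. Write $\delta\in[0,h]$ as $\sum_{e>d}\delta_ep^{-e}$.

- To obtain $\theta+(\delta,h-\delta)$, append the digits $\delta_e$ to $\theta_1$ and the digits $p-1-\delta_e$ to $\theta_2$.
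- To obtain $r_i(\delta)$, raise the $d$-th digit of $\theta_i$ by one, and append the digits $\delta_e$ to the other coordinate.

Both pairs are carry-free, the second because $c_d\le p-2$. This proves the claim.

### Step 3. Only the boundary of the hole matters

Let $s\in G\cap P^\circ$. By (P3) and (2.3), we can choose $\lambda<1$ with $\lambda\eta\in H$ and $|\lambda\eta|\ge|s|$. The segment from $s$ to $\lambda\eta$ lies in the convex set $P^\circ$. It starts outside $H$ and ends inside $H$, so it meets $\partial H$ at a point $t$, and $|t|\ge|s|$. Since $\partial H\subset G$, formula (2.1) becomes
$$\operatorname{fpt}(f)=\sup\{|t|:t\in\partial H\cap P^\circ\}.\tag{2.4}$$
Taking $s=0$ shows that $\partial H\cap P^\circ$ is not empty.

Whenever $v_i\in P$, maximality of $\eta$ and (2.2) give
$$\varepsilon_i\le|\eta|-\sigma\le h.\tag{2.5}$$
Now consider the three sides of $H$.

- On the hypotenuse, $|t|=\sigma$.
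- If $v_i\notin P^\circ$, the $i$-th leg misses $P^\circ$, by (P1).
- If $v_i\in P^\circ$, then $\varepsilon_i>0$ by (P3). The point $r_i(\delta)$ is in $P^\circ$ for $0\le\delta<\varepsilon_i$ by (P2), and is outside $P$ for $\delta>\varepsilon_i$. Since $\varepsilon_i\le h$, the supremum of $|t|$ on the part of the $i$-th leg in $P^\circ$ is $\sigma+\varepsilon_i$.

With (2.4) and (2.5), this proves **(2)**, **(3b)** and the inequalities in **(3a)**. The computation of $\operatorname{fpt}(f)$ is complete.

### Step 4. The supplementary assertions

Suppose $\eta$ is the only maximal point. For each $i$,
$$\bigl(v_i\in P\text{ and }\varepsilon_i=|\eta|-\sigma\bigr)\iff\eta\text{ lies on the ray }r_i\iff\eta_i\in h\mathbb N.$$
The first equivalence follows from uniqueness and (P1). The second holds because $\theta_j<\eta_j\le\theta_j+h$ and $\theta_j\in h\mathbb N$ for $j=1,2$. This gives both equality criteria in **(3a)**.

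Finally, let $\eta$ be any maximal point, and suppose $\varepsilon'>\varepsilon$. By symmetry we may assume $v_1\in P\setminus P^\circ$ and $\varepsilon_1>0$. Some inequality $a_ks_1+b_ks_2\le1$ is then an equality at $v_1$ and still holds at $v_1+(0,\varepsilon_1)$. Hence $b_k=0$ and $a_k(p^d\theta_1+1)=p^d$. The integer $p^d\theta_1+1$ is prime to $p$, since its last digit is $\eta_1^{(d)}+1\le p-1$. So $a_k=p^d$, which proves **(3c)**. ∎

## 3. The correction is necessary

Take $p=2$ and $f=x^4y^2+y^3$. Then
$$P=\{s\ge0:\ 4s_1\le1,\ 2s_1+3s_2\le1\},$$
and its unique maximal point is $\eta=(\tfrac14,\tfrac16)$. In base $2$,
$$\tfrac14=0.001111\ldots,\qquad\tfrac16=0.001010\ldots$$
Hence $L=d=2$, $\theta=0$ and $h=\sigma=\tfrac14$.

The point $v_2=(0,\tfrac14)$ lies in $P^\circ$, and $\varepsilon_2=\tfrac18$. The point $v_1=(\tfrac14,0)$ lies in $P\setminus P^\circ$, and $\varepsilon_1=\tfrac16$. The Theorem gives $\operatorname{fpt}(f)=\sigma+\varepsilon=\tfrac38$, whereas $\sigma+\varepsilon'=\tfrac5{12}$.

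The larger value can be excluded directly. We have
$$f^3=x^{12}y^6+x^8y^7+x^4y^8+y^9\in(x^8,y^8).$$
Thus $f^{3q}\in\mathfrak m^{[8q]}$ for every power $q$ of $2$, and so $\operatorname{fpt}(f)\le\tfrac38<\tfrac5{12}$.

The proof of Part III in [H1] begins by assuming that the maximum defining $\varepsilon'$ is attained on a ray starting in $P^\circ$. So $\varepsilon$ is the quantity that argument actually treats, and the correction only makes this assumption part of the definition. These comments refer to the arXiv version of [H1]. I have not compared the wording of the journal version.
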